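\documentclass[12pt,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The radical and the inner ideals of Artinian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kostrikin radical of a Lie algebra with the descending or ascending chain condition on inner ideals is finite dimensional in every characteristic except $2$ and $3$, where this is false. This removes the nondegeneracy hypothesis from the Artinian theory of Lie algebras. We characterize all Artinian Lie algebras in terms of their ideals and chief factors and determine which of them are Noetherian. We also prove that every inner ideal of every finite dimensional Lie algebra of characteristic zero has a Levi decomposition.
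\end{abstract}

\keywords{Inner ideals, Artinian Lie algebras, Kostrikin radical, sandwiches, Levi decomposition.}
\subjclass[2020]{17B05, 17B60, 17B65}

\maketitle

\section{Introduction}

The \emph{inner ideals} of a Lie algebra $L$ are its subspaces $B$ satisfying $[B,[B,L]]\subseteq B$. Since the work of Benkart \cite{Be76,Be77} they have served as the Lie substitute for one-sided ideals, and $L$ is called \emph{Artinian} (resp.\ \emph{Noetherian}) if they satisfy the descending (resp.\ ascending) chain condition. The classical theory of Artinian rings has three parts: the description of the semisimple rings, Hopkins' theorem on the radical, and lifting modulo the radical. For Lie algebras the first part was developed by Draper, Fern\'andez L\'opez, Garc\'ia, G\'omez Lozano and Neher \cite{DFGG,FGG,FGGN}, see also the monograph \cite{FL}. It deals with \emph{nondegenerate} algebras, i.e.\ those without non-zero \emph{sandwiches} (elements $c$ with $(\ad c)^2=0$). Towards the second part, Mescherina, Pikhtilkova and Pikhtilkov \cite{MPP} showed that the prime radical of an Artinian Lie algebra is solvable. The quotient by the prime radical may still be degenerate, so this does not reduce the general case to the first part. For Jordan algebras the corresponding problem was studied by Morgan \cite{Mo} and settled by Slin'ko and Zelmanov, see \cite{Ze} and \cite[Chapter 15]{ZSSS}. The third part was taken up by Baranov and Shlaka \cite{BS}. They obtained a Levi decomposition for the inner ideals of square zero in the Lie algebras attached to a finite dimensional associative algebra. In this paper we prove the theorem on the radical, and then use it to develop the structure theory and the lifting theory.

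We work over an arbitrary field $\bbF$ of characteristic $p\ge0$. The \emph{Kostrikin radical} $K(L)$ is the smallest ideal of $L$ with nondegenerate quotient. One cannot expect it to be nilpotent. If $\dim L<\infty$ and $p=0$ it is the solvable radical, and if $p>3$ the simple $p$-dimensional Witt algebra coincides with its Kostrikin radical. Our main result is the following Lie form of Hopkins' theorem.

\begin{thm}\label{thm:radical}
Let $L$ be an Artinian or Noetherian Lie algebra. Suppose $p\ne2,3$. Then $L$ has a largest finite dimensional ideal $\Delta$, and $L/\Delta$ is nondegenerate. In particular, $K(L)$ is finite dimensional. If $p=0$, then $K(L)$ is the largest solvable ideal of $L$.
\end{thm}

The theorem fails over every field of characteristic $2$ or $3$, even if both chain conditions hold (Example \ref{ex:23}). Together with the results of \cite{DFGG} it gives a Wedderburn-Artin theorem with no nondegeneracy assumption.

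\begin{cor}\label{cor:simple}
Let $L$ be a simple Artinian Lie algebra. Suppose $p\neq2,3$. Then $L$ is finite dimensional or nondegenerate. If $p=0$ or $p>7$, then one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is finite dimensional over its centroid.
\item[(ii)] The only inner ideals of $L$ are $0$ and $L$.
\item[(iii)] $L\cong[M,M]/(Z(A)\cap[M,M])$, where $A$ is a simple associative algebra with a minimal one-sided ideal, and $M$ is either $A$ or the space of skew elements of an involution of $A$.
\end{enumerate}
\end{cor}

The algebras in (ii) take the place of division rings, and we do not attempt to classify them. They include the simple Lie algebras of division rings \cite{Be76} and the non-diagonal simple locally finite complex Lie algebras \cite{BR}.

By a \emph{chief factor} of $L$ we mean a minimal ideal of a quotient of $L$. The next theorem reduces the chain condition on inner ideals to the simple case and to conditions on ordinary ideals.

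\begin{thm}\label{thm:structure}
Suppose $p\ne2,3$. A Lie algebra $L$ is Artinian if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $L$ satisfies the descending chain condition on ideals.
\item[(b)] Every quotient of $L$ has a largest finite dimensional ideal.
\item[(c)] Every infinite dimensional chief factor of $L$ is a simple Artinian Lie algebra.
\end{enumerate}
\end{thm}

By the Hopkins-Levitzki theorem, unital Artinian rings are Noetherian. For Lie algebras we have the following.

\begin{thm}\label{thm:HL}
Suppose $p\ne2,3$. Then the following conditions on $L$ are equivalent.
\begin{enumerate}
\item[(i)] $L$ is Artinian and Noetherian.
\item[(ii)] $L$ is Artinian and satisfies the ascending chain condition on ideals.
\item[(iii)] $L$ has a finite series of ideals in which each factor is finite dimensional or simple Artinian.
\end{enumerate}
Moreover, there is an Artinian Lie algebra over $\bbF$ which is not Noetherian.
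\end{thm}

Now let $p=0$, let $L$ be Artinian and put $R=K(L)$. By a \emph{Levi subalgebra} of $L$ we mean a perfect subalgebra $Q$ such that $L=Q+R$ and $Q\cap R$ is central in $Q$. If $\dim L<\infty$, then $Q\cap R=0$ and this is the usual notion. Following \cite{BS}, we say that an inner ideal $B$ \emph{splits} if $B=(B\cap Q)+(B\cap R)$ for some Levi subalgebra $Q$.

\begin{thm}\label{thm:levi}
Suppose $p=0$. Let $L$ be a finite dimensional Lie algebra or, more generally, an Artinian Lie algebra such that $L/K(L)$ is a direct sum of simple algebras. Then $L$ has a Levi subalgebra, any two of them are conjugate under an automorphism of $L$, and every inner ideal of $L$ splits.
\end{thm}

Write $\bar B$ for the image of $B$ in $\bar L=L/R$. As in \cite{BS}, we call $B$ \emph{bar-minimal} if no smaller inner ideal has the same image.

\begin{cor}\label{cor:barmin}
Suppose $p=0$ and $\dim L<\infty$. An inner ideal of $L$ is bar-minimal if and only if it is generated by an inner ideal of a Levi subalgebra. Every inner ideal of $\bar L$ is the image of a bar-minimal one, which is unique up to an automorphism $\exp(\ad r)$ with $r\in[L,R]$.
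\end{cor}

Thus in characteristic zero the Levi decomposition found in \cite{BS} needs neither an associative algebra nor the condition $B^2=0$. The results of \cite{BS} also hold for $p>3$, where general Lie algebras have no Levi subalgebras, and we do not extend that case.

The key step is Proposition \ref{prop:square}: under either chain condition, every derivation of square zero has finite rank. We prove it by passing from $L$ to a symmetric triple system, and from there to a commutative algebra satisfying the Jacobi identity.

\section{Preliminaries}

From now on $p\neq2,3$, except in Example \ref{ex:23}, and $L$ is a Lie algebra over $\bbF$ of any dimension. We write $\hat x$ for $\ad x$, and $C_L(M)$ and $N_L(M)$ for the centralizer and the normalizer of a subspace $M$. The facts in this section are known or elementary. The first one holds in every characteristic.

\begin{lem}\label{lem:basic}
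Let $I$ be an ideal of $L$.

(i) If $B$ is an inner ideal and $M$ is a subalgebra of $L$, then $B\cap M$ is an inner ideal of $M$. Images and preimages of inner ideals under $L\to L/I$ are inner ideals.

(ii) Every ideal of $I$ is an inner ideal of $L$.

(iii) If $L$ is Artinian (resp.\ Noetherian), then so is $L/I$. If $I$ and $L/I$ are Artinian (resp.\ Noetherian), then so is $L$.
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate. Part (iii) follows from (i), since two comparable subspaces with the same intersection with $I$ and the same image in $L/I$ are equal.
\end{proof}

A subalgebra $P$ of $L$ defines the usual filtration: $P_k=L$ for $k<0$, $P_0=P$ and
\[
P_{k+1}=\{x\in P_k\mid[x,L]\subseteq P_k\}\qquad(k\ge0).
\]
Thus $x\in P_m$ if and only if $(\ad L)^ix\subseteq P$ for $0\le i\le m$. One has $[P_i,P_j]\subseteq P_{i+j}$, so $P_k$ is an inner ideal for $k\ge1$, and $\bigcap_kP_k$ is an ideal of $L$.

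\begin{lem}\label{lem:filt}
If $L$ is nondegenerate and $P_m=0$ for some $m$, then $P_2=0$.
\end{lem}

\begin{proof}
If $k\ge2$ and $P_{k+1}=0$, then $[P_k,[P_k,L]]\subseteq P_{2k-1}=0$, so $P_k=0$.
\end{proof}

\begin{lem}\label{lem:hull}
Let $B$ be an inner ideal of $L$. Put $\tilde B=B+[B,B]$ and $P=N_L(\tilde B)$. Then

(i) $\tilde B$ is a subalgebra and $[B,B]\subseteq P_2$;

(ii) every perfect subalgebra of $\tilde B$ is contained in $B$.
\end{lem}

\begin{proof}
(i) By the Jacobi identity, $[[B,B],L]\subseteq B$. Hence $\tilde B$ is a subalgebra and $[\tilde B,[\tilde B,L]]\subseteq\tilde B$. This means that $\tilde B\subseteq P_1$, so $[B,B]\subseteq P_2$.

(ii) The space $[\tilde B,[\tilde B,\tilde B]]$ is spanned by right-normed commutators of at least three elements of $B$. These lie in $[B,[B,L]]\subseteq B$.
\end{proof}

The next lemma goes back to Kostrikin and Benkart, see \cite[Section 1]{Be77}.

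\begin{lem}\label{lem:jordan}
Let $x\in L$ with $\hat x^3=0$. Then

(i) $\ad(\hat x^2a)\ad(\hat x^2b)=\hat x^2\hat a\hat b\hat x^2$ for all $a,b\in L$;

(ii) $\hat x^2L$ and $M=\bbF x+\hat x^2L$ are abelian inner ideals, and $[M,[M,L]]=\hat x^2L$.
\end{lem}

\begin{proof}
Expanding $\ad(\hat x^3a)=0$ we get $\hat x^2\hat a\hat x=\hat x\hat a\hat x^2$, so $\hat x^2\hat a\hat x^2=0$. Since $\ad(\hat x^2a)=\hat x^2\hat a-2\hat x\hat a\hat x+\hat a\hat x^2$, multiplying out gives (i), as well as $\ad(\hat x^2a)\hat x^2=0$ and $\hat x\ad(\hat x^2a)=-\hat x^2\hat a\hat x$. These three identities imply (ii).
\end{proof}

Part (i) of the following lemma is due to Zelmanov, see \cite{FL}.

\begin{lem}\label{lem:ideal}
Let $I$ be an ideal of a nondegenerate Lie algebra $L$. Then

(i) $I$ is nondegenerate;

(ii) if $x\in I$ and $\hat x^3I=0$, then $\hat x^3L=0$.
\end{lem}

\begin{proof}
(i) Let $x\in I$ with $\hat x^2I=0$. Then $\hat x^3L=0$, and by Lemma \ref{lem:jordan}(i), $\ad(\hat x^2a)^2L\subseteq\hat x^2I=0$ for all $a\in L$. Hence $\hat x^2L=0$ and $x=0$.

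(ii) Let $a\in L$ and $y=\hat x^3a\in I$. As operators on $I$ we have $\hat y=3(\hat x\hat a\hat x^2-\hat x^2\hat a\hat x)$ and $0=\ad(\hat x^4a)=6\hat x^2\hat a\hat x^2$. Therefore $\hat y^2I=0$, and $y=0$ by (i).
\end{proof}

Put
\[
\Delta(L)=\{x\in L\mid\dim[x,L]<\infty\}.
\]
This is an ideal of $L$ which contains all finite dimensional ideals. It is familiar from the theory of enveloping algebras \cite{BP}. A result similar to the next one, under a finiteness condition on subalgebras, appears in \cite{Ma}.

\begin{lem}\label{lem:delta}
If $L$ is Artinian or Noetherian, then $\Delta=\Delta(L)$ is finite dimensional and $\Delta(L/\Delta)=0$.
\end{lem}

\begin{proof}
Let $x\in\Delta$ and let $a_1,\dots,a_n$ be a basis of $\Delta$ modulo $C_\Delta(x)$. By the Poincar\'e-Birkhoff-Witt theorem, the ideal of $\Delta$ generated by $x$ lies in $\bbF x+\sum_i[a_i,L]$. Hence $\Delta$ is the sum of its finite dimensional ideals. By Lemma \ref{lem:basic}(ii), this gives $\dim\Delta<\infty$ if $L$ is Noetherian.

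If $L$ is Artinian, choose a finite dimensional ideal $I$ of $\Delta$ with $C_\Delta(I)$ minimal. Then $C_\Delta(I)$ is the centre of $\Delta$, so the centre has finite codimension in $\Delta$. All subspaces of the centre are ideals of $\Delta$, so it also has finite dimension. Thus $\dim\Delta<\infty$ in both cases, and the second assertion follows.
\end{proof}

\section{Derivations of square zero}

In this section we show that the sandwiches of an Artinian or Noetherian Lie algebra lie in $\Delta(L)$.

\subsection*{Symmetric triple systems}

\begin{defn}
A \emph{symmetric triple system} is a vector space $T$ with a totally symmetric trilinear product $xyz$ such that every operator $D(x,y):z\mapsto xyz$ is a derivation of this product. A subspace $M$ is an \emph{inner ideal} of $T$ if $MMT\subseteq M$. The \emph{annihilator} of a subset $E$ of $T$ is
\[
E^\perp=\{y\in T\mid D(x,y)=0\text{ for all }x\in E\}.
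\]
\end{defn}

The derivation property can be written as
\begin{equation}\label{eq:der}
[D(u,v),D(x,y)]=D(uvx,y)+D(x,uvy).
\end{equation}
We call $T$ Artinian or Noetherian if its inner ideals satisfy the corresponding chain condition. The idea of treating both conditions at once through annihilators is taken from Zelmanov's work on Jordan algebras \cite{Ze}.

\begin{lem}\label{lem:test}
Let $T$ be an Artinian or Noetherian symmetric triple system and let $M$ be an inner ideal of $T$.

(i) $\dim M/MMT<\infty$.

(ii) Let $E$ be a subset of $M$ whose span contains $MMT$. Suppose that $M\cap x^\perp$ has finite codimension in $M$ for each $x\in E$. Then $\dim M<\infty$.
\end{lem}

\begin{proof}
(i) Every subspace between $MMT$ and $M$ is an inner ideal.

(ii) Let $y,y'\in x^\perp$ and $t\in T$. Then $ytx=0$, so by (\ref{eq:der}),
\[
D(x,yty')=[D(y,t),D(x,y')]=0.
\]
Hence annihilators are inner ideals. The map $N\mapsto N^\perp$ is an order reversing involution of the set of annihilators, so this set satisfies the descending chain condition in either case. Therefore $E^\perp=E_0^\perp$ for a finite subset $E_0$ of $E$.

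Let $W$ be the span of $E$. Then $N=W\cap E^\perp$ has finite codimension in $W$, and $NNT=0$. By (i), both $N$ and $M/W$ are finite dimensional, so $M$ is finite dimensional.
\end{proof}

Fix $a\in T$ and put
\[
a^3=aaa,\qquad q=D(a,a),\qquad\rho_x=D(a,x),\qquad x\circ y=axy.
\]
Part (i) of the next lemma is a version of Kostrikin's identities for sandwiches \cite{Ko}.

\begin{lem}\label{lem:identities}
Let $T$ be any symmetric triple system and let $x,y,z\in T$. Then

(i) $q^2=0$ and $D(a^3,x)=3q\rho_x=-3\rho_{qx}$;

(ii) $\ker q$ is an ideal of the commutative algebra $(T,\circ)$, and the quotient $J=T/\ker q$ satisfies the Jacobi identity;

(iii) $(qx)(qy)z=-2q((x\circ y)\circ z)$;

(iv) $(s\circ J)\circ(s\circ J)=0$ for every square $s$ in $J$.
\end{lem}

\begin{proof}
(i) Applying the derivation $D(x,y)$ to $a^3$ we get $D(a^3,x)y=3q\rho_xy$. By (\ref{eq:der}),
\[
[q,\rho_x]=D(a^3,x)+\rho_{qx}\quad\text{and}\quad[\rho_x,q]=2\rho_{qx},
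\]
so $D(a^3,x)=-3\rho_{qx}$. Finally, $0=[q,q]=2D(a^3,a)=6q^2$.

(ii) By (i), $q(x\circ y)=-(qx)\circ y$, so $\ker q$ is an ideal. Applying the derivation $\rho_z$ to $axy$ we obtain
\begin{equation}\label{eq:rho}
(x\circ y)\circ z=xy(qz)+(z\circ x)\circ y+(y\circ z)\circ x.
\end{equation}
Put $\sigma=(x\circ y)\circ z+(y\circ z)\circ x+(z\circ x)\circ y$. The sum of the three cyclic permutations of (\ref{eq:rho}) is $\sigma=q(xyz)+2\sigma$. Since $q^2=0$, we get $\sigma\in\ker q$.

(iii) Equation (\ref{eq:rho}) reads $xy(qz)=2(x\circ y)\circ z-\sigma$. Expanding $q^2(xyz)=0$ and dividing by $2$ gives
\[
(qx)(qy)z=-(qx)y(qz)-x(qy)(qz)=-q(xy(qz))=-2q((x\circ y)\circ z).
\]

(iv) Let $s=u\circ u$ and $v,w\in J$. The Jacobi identity gives $u\circ s=0$ and
\[
(v\circ v)\circ w=-2v\circ(v\circ w).
\]
Hence $s\circ s=-2u\circ(u\circ s)=0$, and then $s\circ(s\circ J)=0$. The Jacobi identity for $s$, $v$ and $s\circ w$ now becomes $(s\circ v)\circ(s\circ w)=-s\circ(v\circ(s\circ w))$. Add to this the same equation with $v$ and $w$ interchanged. Using the Jacobi identity for $s$, $v$ and $w$, we get
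\[
2(s\circ v)\circ(s\circ w)=s\circ(s\circ(v\circ w))=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:triple}
Every Artinian or Noetherian symmetric triple system $T$ is finite dimensional.
\end{prop}

\begin{proof}
Fix $a\in T$ and keep the notation above.

\textsc{Claim 1:} $\dim q(s\circ T)<\infty$ for every $s=x\circ x$, $x\in T$. Indeed, put $N=q(s\circ T)$. By Lemma \ref{lem:identities}(ii)--(iv), $NNT=0$. So $N$ is an inner ideal and Lemma \ref{lem:test}(i) applies.

\textsc{Claim 2:} $\dim qT<\infty$. Put $M=qT$ and $E=\{q(x\circ x)\mid x\in T\}$. By Lemma \ref{lem:identities}(iii), $MMT$ is contained in $q(T\circ T)$, which is the span of $E$. In particular, $M$ is an inner ideal. Let $s=x\circ x$. By Claim 1, the elements $y$ with $s\circ y\in\ker q$ form a subspace of finite codimension in $T$. For such $y$ we have $D(qs,qy)=0$ by Lemma \ref{lem:identities}(ii) and (iii). Thus $M\cap(qs)^\perp$ has finite codimension in $M$, and Lemma \ref{lem:test}(ii) proves the claim.

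By Lemma \ref{lem:identities}(i), $\ker q\subseteq(a^3)^\perp$. Hence, by Claim 2, $(a^3)^\perp$ has finite codimension in $T$ for every $a\in T$. Since $p\ne2,3$, the cubes span $TTT$. Now Lemma \ref{lem:test}(ii) with $M=T$ and $E=\{a^3\mid a\in T\}$ completes the proof.
\end{proof}

\subsection*{The triple system of a derivation}

Part (ii) of the next proposition is essentially known \cite{Ko,FL}.

\begin{prop}\label{prop:square}
Let $\delta$ be a derivation of $L$ with $\delta^2=0$.

(i) If $L$ is Artinian or Noetherian, then $\delta$ has finite rank.

(ii) If $L$ is nondegenerate, then $\delta=0$.
\end{prop}

\begin{proof}
Put $T=\delta L$. Expanding $\delta^2[u,v]=0$ we get $[T,T]=0$, and so $\delta[L,T]=0$. Hence for $u,v\in L$ and $y\in T$,
\begin{equation}\label{eq:sym}
[\delta u,[v,y]]=\delta[u,[v,y]]=\delta[v,[u,y]]=[\delta v,[u,y]].
\end{equation}
Define a product on $T$ by
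\[
x(\delta v)y=[x,[v,y]]=[[x,v],y]\qquad(x,y\in T,\ v\in L).
\]
By (\ref{eq:sym}), it is well defined, takes values in $T$ and is symmetric in its first two arguments. It is symmetric in $x$ and $y$ because $[x,y]=0$. The operator $D(x,\delta v)$ is the restriction of $\ad[x,v]$ to $T$. As $\delta[x,v]=0$, this derivation of $L$ commutes with $\delta$, so it is a derivation of the product. Thus $T$ is a symmetric triple system. Moreover, $MMT=[M,[M,L]]$ for every subspace $M$ of $T$.

(i) The inner ideals of $T$ are inner ideals of $L$, so $\dim T<\infty$ by Proposition \ref{prop:triple}.

(ii) Let $a\in T$. Since $q(a^3)=q^2a=0$, Lemma \ref{lem:identities}(i) gives $D(a^3,a^3)=0$. So $a^3$ is a sandwich of $L$ and $a^3=0$. Therefore $TTT=0$. Hence $T$ consists of sandwiches and $T=0$.
\end{proof}

\begin{cor}\label{cor:essential}
Let $S$ be an ideal of $L$. Suppose that the algebra $S$ is nondegenerate and $C_L(S)=0$. Then $L$ is nondegenerate, and $B\cap S\ne0$ for every non-zero inner ideal $B$ of $L$.
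\end{cor}

\begin{proof}
By Proposition \ref{prop:square}(ii) applied to $S$, we have $[x,[x,S]]\ne0$ for all non-zero $x\in L$.
\end{proof}

The restriction on $p$ cannot be dropped.

\begin{example}\label{ex:23}
Let $p=2$ or $3$ and let $\bbK$ be a field extension of $\bbF$ of infinite degree. If $p=2$, let $S=\bbK^3$ with the vector product. If $p=3$, let $S$ be the space of trace zero elements of the split octonion algebra over $\bbK$, with the product $\frac12(xy-yx)$. In both cases $S$ is a Lie algebra with a nondegenerate symmetric $\bbK$-bilinear form such that
\[
[x,[x,y]]=(x,y)x-(x,x)y.
\]

View $S$ as an $\bbF$-algebra. Let $B$ be an inner ideal of $S$ and let $x\in B$. If $(x,x)=0$, then $\hat x^2S=\bbK x$. Otherwise $B$ contains $\hat x^2S$, which is the orthogonal complement $U$ of $x$. In this case $x\in[U,[U,S]]$: for $p=3$ use $[y,[y,x]]=-(y,y)x$ with $y\in U$, and for $p=2$ use $[y,[y',x]]=-(y,y')x$ with $y,y'\in U$. Thus $B=[B,[B,S]]$, which is a $\bbK$-subspace. Hence $S$ is Artinian and Noetherian over $\bbF$.

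The algebra $S$ has a non-zero $\bbK$-linear derivation $c$ with $c^2=0$. For $p=2$ take $c(y)=(v,y)v$ with $v=(1,1,0)$. For $p=3$ recall that $\mathfrak{sl}_3(\bbK)$ acts on $S$ by derivations, with $S$ the sum of the trivial, the natural and the dual modules, and take $c=e_{12}$. By Lemma \ref{lem:basic}(iii), $L=S\rtimes\bbF c$ is Artinian and Noetherian. The element $c$ is a sandwich of $L$. It also satisfies $\hat c\hat a\hat c=0$ for all $a\in L$, which is usually required of a sandwich when $p=2$. So $K(L)$ contains the infinite dimensional space $[c,S]$.
\end{example}

\section{Inner ideals of nondegenerate algebras}

In Lemmas \ref{lem:abelian}--\ref{lem:transitive}, $S$ is a simple nondegenerate ideal of $L$ such that $C_L(S)=0$ and
\begin{equation}\label{eq:dcc}
\text{the inner ideals of $L$ contained in $S$ satisfy the descending chain condition.}
\end{equation}
Note that (\ref{eq:dcc}) holds if either $L$ or $S$ is Artinian. By Corollary \ref{cor:essential}, $L$ is nondegenerate and its non-zero inner ideals meet $S$. For $L=S$ these lemmas are essentially contained in \cite{Be77,FGG,FGGN}. We need the relative form in order to pass between $L$ and $S$ in both directions.

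Let $B$ be an abelian inner ideal of $L$ and put $\Ker B=\{a\in L\mid[B,[B,a]]=0\}$. By \cite{FGGN}, $V=(V^+,V^-)=(B,L/\Ker B)$ is a Jordan pair, the \emph{subquotient} of $B$, with both products induced by $\{x,y,z\}=[[x,y],z]$. Its inner ideals in $V^+$ are the inner ideals of $L$ contained in $B$. Put $Q_xy=\frac12\{x,y,x\}$. If $y\in V^-$ and $Q_y=0$, then $Q_{Q_xy}=Q_xQ_yQ_x=0$, so $Q_xy=0$ for all $x\in B$, and $y=0$. Thus $V$ is nondegenerate.

We use the Peirce decomposition \cite[\S5]{Lo}. For an idempotent $e=(e^+,e^-)$ of $V$ one has $V=V_2(e)\oplus V_1(e)\oplus V_0(e)$, where
\[
\{e^+,e^-,x\}=ix\quad(x\in V_i^+),\qquad V_2^+=Q_{e^+}V^-,\qquad Q(V_i^\pm)V_j^\mp\subseteq V^\pm_{2i-j},
\]
and $V_k=0$ for $k\ne0,1,2$. If $e'$ is an idempotent in $V_0(e)$, then $e+e'$ is an idempotent and $V_0(e+e')=V_0(e)\cap V_0(e')$.

\begin{lem}\label{lem:abelian}
Let $B$ be an abelian inner ideal of $L$. Then $B\subseteq S$, $B=[B,[B,L]]$, and $B$ is finitely generated as an inner ideal.
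\end{lem}

\begin{proof}
Assume $B\ne0$ and let $V$ be its subquotient. Among the idempotents $e$ of $V$ with $e^+\in S$ (including $e=0$), choose one for which the inner ideal $V_0^+(e)\cap S$ is minimal.

Suppose $V_0^+(e)\neq0$. Then $V_0^+(e)\cap S$ is non-zero, so it contains a minimal inner ideal $M$ of $L$. Let $0\ne x\in M$. Since $M$ is abelian, $\hat x^3=0$, and by Lemma \ref{lem:jordan}(ii), $M=\hat x^2L$. Hence $x=Q_xy$ for some $y\in V^-$, and by the Peirce relations we can take $y\in V_0^-(e)$. Then $e'=(x,Q_yx)$ is an idempotent in $V_0(e)$ and $x\notin V_0^+(e+e')$, contrary to the choice of $e$.

Therefore $V_0^+(e)=0$ and
\[
B=V_2^+\oplus V_1^+=\{e^+,e^-,B\}\subseteq S\cap[B,[B,L]].
\]
This proves the first two assertions. For $y\in V_0^-$ we have $Q_yV^+=Q_yV_0^+=0$, so $V_0^-=0$. The Peirce relations now show that $V_1^+$ is an inner ideal. It is smaller than $B$ since $e^+\ne0$, so by (\ref{eq:dcc}) we may assume inductively that it is finitely generated. Its generators together with $e^+$ generate $B$.
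\end{proof}

\begin{lem}\label{lem:dichotomy}
(i) If $P$ is a subalgebra of $L$ not containing $S$, then $P_2=0$.

(ii) Every inner ideal of $L$ either contains $S$ or is abelian.
\end{lem}

\begin{proof}
(i) The ideal $S\cap\bigcap_kP_k$ is properly contained in $S$, so it is zero. By (\ref{eq:dcc}), $S\cap P_m=0$ for some $m\ge1$. Hence $P_m=0$, and $P_2=0$ by Lemma \ref{lem:filt}.

(ii) Let $B\ne0$ be an inner ideal and let $P=N_L(\tilde B)$ be as in Lemma \ref{lem:hull}. If $S\nsubseteq P$, then $[B,B]\subseteq P_2=0$. If $S\subseteq P$, then $\tilde B\cap S$ is a non-zero ideal of $S$. So $S\subseteq\tilde B$, and $S\subseteq B$ by Lemma \ref{lem:hull}(ii).
\end{proof}

\begin{lem}\label{lem:transitive}
Every inner ideal of $S$ is an inner ideal of $L$.
\end{lem}

\begin{proof}
Let $B$ be a non-zero proper inner ideal of $S$. We first show that $B$ is abelian. By Lemma \ref{lem:hull}(ii), $\tilde B\neq S$, so $P=N_S(\tilde B)$ is a proper subalgebra of $S$. Let $(P_k^S)$ and $(P_k^L)$ be the filtrations which it defines in $S$ and in $L$. Then $[B,B]\subseteq P_2^S$, and $P_2^L=0$ by Lemma \ref{lem:dichotomy}(i).

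Put $H_0=P_2^S$ and $H_{j+1}=[H_j,[H_j,S]]$. The space $H_3$ is spanned by commutators with $8$ entries from $P_2^S$ and $7$ entries from $S=P^S_{-1}$. Let $0\le i\le2$. By the Leibniz rule, $(\ad L)^iH_3$ is spanned by sums of commutators with $8-i$ entries from $P_2^S$ and $7+i$ entries from $S$. Hence
\[
(\ad L)^iH_3\subseteq P^S_{9-3i}\subseteq P.
\]
So $H_3\subseteq P_2^L=0$. As $S$ is nondegenerate, $H_0=0$ and $B$ is abelian.

Let $x\in B$. Then $\hat x^3S=0$, so $\hat x^3L=0$ by Lemma \ref{lem:ideal}(ii). By Lemmas \ref{lem:jordan}(ii) and \ref{lem:abelian}, $\bbF x+\hat x^2L=\hat x^2L$, so $x=\hat x^2a$ for some $a\in L$. Now Lemma \ref{lem:jordan}(i) gives
\[
\hat x^2L=\hat x^2\hat a^2\hat x^2L\subseteq\hat x^2S\subseteq B.
\]
Since $B$ is abelian, linearization yields $[B,[B,L]]\subseteq B$.
\end{proof}

\begin{prop}\label{prop:monolith}
Let $S$ be a simple nondegenerate ideal of $L$ with $C_L(S)=0$. Suppose that $L$ or $S$ is Artinian. Then

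(i) every inner ideal of $L$ either contains $S$, or is abelian and contained in $S$;

(ii) $S$ is Artinian and Noetherian.
\end{prop}

\begin{proof}
(i) Combine Lemmas \ref{lem:abelian} and \ref{lem:dichotomy}(ii).

(ii) By Lemma \ref{lem:transitive} and (\ref{eq:dcc}), $S$ is Artinian. The union of an ascending chain of proper inner ideals of $S$ is an abelian inner ideal of $L$. It is finitely generated by Lemma \ref{lem:abelian}, so the chain terminates.
\end{proof}

\begin{cor}\label{cor:sum}
Let $L$ be a finite direct sum of simple nondegenerate Artinian algebras $L_i$ and let $X$ be an inner ideal of $L$. Then $X=\bigoplus_iX_i$, where $X_i=[X,[X,L_i]]$ is either $L_i$ or an abelian inner ideal of $L_i$.
\end{cor}

\begin{proof}
Let $X_i$ be the projection of $X$ to $L_i$. By Lemmas \ref{lem:abelian} and \ref{lem:dichotomy}(ii), it is $L_i$ or abelian, and $X_i=[X_i,[X_i,L_i]]=[X,[X,L_i]]\subseteq X$.
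\end{proof}

We end this section with an algebra whose inner ideals form a well ordered infinite chain.

\begin{example}\label{ex:tower}
For a Lie algebra $M$ let $V$ be the direct sum of countably infinitely many copies of the left $M$-module $U(M)$. Let $H=V\oplus\Lambda^2V$ be the free nilpotent Lie algebra of class two on $V$. The algebra $U(H)$ is a directed union of Noetherian domains, so it has a division ring of fractions $D$. Let $Z$ be the centre of $D$ and put
\[
S(M)=[D,D]/(Z\cap[D,D]).
\]
This is a non-zero vector space over $Z$, and $\Lambda^2V\subseteq Z$. By \cite[Theorem 5.1]{Be76}, if $A$ is a simple Artinian ring of characteristic not $2$ or $3$, then each proper inner ideal of $[A,A]/(Z(A)\cap[A,A])$ is the image of $eAf$ for some idempotents $e,f$ with $fe=0$. So the only inner ideals of $S(M)$ are $0$ and $S(M)$. In particular, $S(M)$ is simple and nondegenerate. The action of $M$ on $V$ extends to an action by derivations on $H$, $D$ and $S(M)$. Put $\Phi(M)=S(M)\rtimes M$.

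Suppose that $s+m$ centralizes $S(M)$, where $s\in S(M)$ and $m\in M$. Then $m$ acts $Z$-linearly on $S(M)$, so it annihilates $Z$. In particular $m(1_1\wedge1_2)=0$, where $1_i$ is the identity of the $i$th copy of $U(M)$. Hence $m=0$, and then $s=0$. By Corollary \ref{cor:essential}, every non-zero inner ideal of $\Phi(M)$ meets $S(M)$, and therefore contains $S(M)$.

An embedding $M\subseteq M'$ gives $V\subseteq V'$ and $D\subseteq D'$. We claim that $Z$ is central in $D'$. Extend a basis of $V$ to a basis of $V'$. An element $z\in Z$ can be written in terms of finitely many basis vectors of $V$. Interchanging an unused basis vector of $V$ with a new basis vector $v'$ defines an automorphism of $D'$ fixing $z$, so $z$ commutes with $v'$, as claimed. We thus obtain an embedding $\Phi(M)\to\Phi(M')$. In this way $\Phi$ is a functor on embeddings. It preserves unions of chains and is compatible with the projections $\Phi(M)\to M$.

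Let $L$ be the direct limit of $0\to\Phi(0)\to\Phi^2(0)\to\cdots$, where each map is obtained by applying $\Phi$ to the previous one. Then $\Phi(L)\cong L$, so the projection gives an epimorphism $\pi:L\to L$ whose kernel is non-zero and lies in every non-zero inner ideal. Since $\pi$ maps $\Phi^{n+1}(0)$ to $\Phi^n(0)$, we have $L=\bigcup_n\ker\pi^n$. As $L/\ker\pi^n\cong L$, an inner ideal which properly contains $\ker\pi^n$ contains $\ker\pi^{n+1}$. Hence the inner ideals of $L$ are exactly
\[
0\subsetneq\ker\pi\subsetneq\ker\pi^2\subsetneq\cdots\subsetneq L.
\]
So $L$ is Artinian but not Noetherian.
\end{example}

\section{Split inner ideals}

In this section $p=0$ and all algebras and modules are finite dimensional. Semisimple algebras are then nondegenerate by the Jacobson-Morozov theorem. We use the following result of \cite{FGGN}: if $X$ is a non-zero abelian inner ideal of finite length in a nondegenerate Lie algebra $S$ of characteristic zero, then $S$ has a $\mathbb Z$-grading $S=S_{-n}\oplus\dots\oplus S_n$ with $n\geq1$ and $S_n=X$.

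\begin{lem}\label{lem:z}
Let $X$ be an abelian inner ideal of a semisimple Lie algebra $S$. Then there is $z\in[X,S]$ with the following properties.

(i) $[z,x]=x$ for all $x\in X$.

(ii) $z$ is diagonalizable on every $S$-module $V$, and its eigenspace $V_1$ for the eigenvalue $1$ is contained in $X(XV)$.
\end{lem}

\begin{proof}
If $X=0$, take $z=0$. Otherwise fix a grading with $S_n=X$. After extension of scalars, $G=S_{-n}\oplus S_0\oplus S_n$ is the fixed algebra of an automorphism of finite order, so $G$ is reductive \cite[Chapter VII, \S1]{Bo}. The grading derivation of $S$ is induced by an element of $S_0$. Hence the ideal
\[
T=S_{-n}\oplus[S_n,S_{-n}]\oplus S_n
\]
of $G$ lies in $[G,G]$ and is semisimple. The derivation of $T$ acting as $-1$, $0$, $1$ on the three summands is therefore inner. It equals $\ad z$ with $z\in[S_n,S_{-n}]$, and (i) holds.

Since $\ad z$ is diagonalizable on $T$ with integer eigenvalues, $z$ is diagonalizable with rational eigenvalues on every $T$-module. It suffices to prove the inclusion in (ii) for an irreducible $T$-module $V$ with $V_1\ne0$. Let $d$ be the smallest eigenvalue of $z$ on $V$. As $z$ has trace zero, $d<0$. We have $S_{-n}V_d=0$, so $V=\sum_{j\ge0}X^jV_d$. Hence $V_1=X^jV_d$ for the integer $j=1-d$, and $j\ge2$.
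\end{proof}

\begin{prop}\label{prop:split}
Every inner ideal $B$ of a finite dimensional Lie algebra $L$ of characteristic zero splits.
\end{prop}

\begin{proof}
Let $R$ be the solvable radical of $L$. We must find a Levi subalgebra $S$ with $B\subseteq(B\cap S)+R$. We use induction on $\dim R$, the case $R=0$ being trivial. The reduction to a minimal ideal follows the pattern of \cite[Section 7]{BS}.

Suppose that $L$ has an ideal $I$ with $0\ne I\subsetneq R$. By induction, the image of $B$ in $L/I$ splits with respect to a Levi subalgebra $G/I$, so $B\subseteq(B\cap G)+R$. The radical of $G$ is $I$. By induction again, $B\cap G\subseteq(B\cap S)+I$ for a Levi subalgebra $S$ of $G$, and $S$ is the required subalgebra of $L$.

So we can assume that $R$ is a minimal ideal. Then $R$ is abelian and is an irreducible module for a Levi subalgebra $S$. Let $X$ be the projection of $B$ to $S$. We have
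\begin{equation}\label{eq:XXR}
[X,[X,R]]=[B,[B,R]]\subseteq B.
\end{equation}
By Corollary \ref{cor:sum}, $S=S'\oplus S''$ and $X=S'\oplus X''$, where $S'$ and $S''$ are ideals of $S$ and $X''$ is an abelian inner ideal of $S''$. If $[S',R]\ne0$, then $R=[S',[S',R]]\subseteq B$ and we are done. Otherwise $L$ is the direct sum of the ideals $S'$ and $S''+R$, and $S'=[B,[B,S']]\subseteq B$. Replacing $L$ by $S''+R$ and $B$ by $B\cap(S''+R)$, we can assume that $X$ is abelian.

Let $z$ be as in Lemma \ref{lem:z}. The space $[B,L]$ normalizes $B$ and contains an element $z+v$ with $v\in R$. Write $v=v_0+[z,w]$, where $v_0,w\in R$ and $[z,v_0]=0$. The automorphism $\exp(\ad w)$ sends $z+v$ to $z+v_0$. Replacing $B$ by its image, we can assume that $z+v_0$ normalizes $B$. The semisimple part of $\ad(z+v_0)$ is $\ad z$, so $z$ normalizes $B$ too. Hence each $x\in X$ has a preimage $x+r$ in $B$ with $r\in R$ and $[z,r]=r$. By Lemma \ref{lem:z}(ii) and (\ref{eq:XXR}), $r\in B$. Therefore $X\subseteq B$ and $B$ splits.
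\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
By Lemma \ref{lem:delta}, $\Delta=\Delta(L)$ is the largest finite dimensional ideal of $L$, and $\Delta(L/\Delta)=0$. The algebra $L/\Delta$ is Artinian or Noetherian. If $c$ is a sandwich of $L/\Delta$, then $\ad c$ has finite rank by Proposition \ref{prop:square}(i), so $c=0$. Hence $L/\Delta$ is nondegenerate and $K(L)\subseteq\Delta$.

Let $p=0$ and let $R$ be the solvable radical of $\Delta$. It is invariant under derivations, so it is an ideal of $L$. The ideal $\Delta/R$ of $L/R$ is finite dimensional and semisimple, so it is a direct summand. Thus $L/R\cong\Delta/R\oplus L/\Delta$ is nondegenerate and $K(L)\subseteq R$. A nondegenerate algebra has no non-zero abelian ideals, so every solvable ideal of $L$ lies in $K(L)$. Therefore $K(L)=R$ is the largest solvable ideal.
\end{proof}

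\begin{proof}[Proof of Corollary \ref{cor:simple}]
If $L$ is infinite dimensional, then $\Delta=0$, so $L$ is nondegenerate by Theorem \ref{thm:radical}. Suppose in addition that (ii) fails. Then $L$ has a minimal inner ideal different from $L$, which is abelian by Proposition \ref{prop:monolith}(i). It is proved in \cite{DFGG} that for $p=0$ or $p>7$, a simple nondegenerate Lie algebra with an abelian minimal inner ideal is either exceptional and finite dimensional over its centroid, or of the form (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $L$ be Artinian. Then (a) is clear and (b) follows from Theorem \ref{thm:radical}. To prove (c), we can assume that the chief factor is an infinite dimensional minimal ideal $S$ of $L$. As $S\cap\Delta=0$, we can pass to $L/\Delta$ and assume that $L$ is nondegenerate. By Lemma \ref{lem:ideal}(i), so is $S$. By Lemma \ref{lem:basic}(ii), the algebra $S$ has a minimal ideal $M$. It is not abelian, so $M=[M,M]$ and $[L,M]\subseteq[S,M]\subseteq M$. Hence $M=S$ and $S$ is simple. Now $S$ embeds in $L/C_L(S)$ as an ideal with zero centralizer, so $S$ is Artinian by Proposition \ref{prop:monolith}(ii).

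Conversely, suppose that (a), (b) and (c) hold. These conditions pass to quotients. Let $B_1\supseteq B_2\supseteq\cdots$ be inner ideals of $L$. By (a), the largest ideal of $L$ contained in $B_n$ is the same for all large $n$. Factoring it out and omitting finitely many terms, we can assume that $B=B_1$ contains no non-zero ideal of $L$.

Let $I$ be the largest finite dimensional ideal of $L$ and denote images in $L/I$ by bars. Then $\bar L$ has no non-zero finite dimensional ideals. By (c) and Corollary \ref{cor:simple}, its minimal ideals are simple, Artinian and nondegenerate. Their sum $\Sigma$ is direct. By (a), it has finitely many summands and $C_{\bar L}(\Sigma)=0$. Let $S$ be one of the summands and put $C=C_{\bar L}(S)$.

\textsc{Claim:} $\bar B\subseteq S+C$. Otherwise $S\subseteq\bar B+C$, by Proposition \ref{prop:monolith}(i) applied to $\bar L/C$. Hence
\[
S=[S,[S,S]]\subseteq[\bar B,[\bar B,S]]\subseteq\bar B.
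\]
Let $G$ be the preimage of $S$ in $L$, so $G=(B\cap G)+I$. The ideal $G_0=C_G(I)$ of $L$ has finite codimension in $G$. Since $S$ is simple and infinite dimensional, $\bar G_0=S$. Therefore
\[
[G,[G,G_0]]=[B\cap G,[B\cap G,G_0]]
\]
is a non-zero ideal of $L$ contained in $B$. This contradiction proves the claim.

Let $b\in\bar B$. By the claim, $b$ acts on each summand $S$ as some $b_S\in S$. Then $b-\sum_Sb_S$ centralizes $\Sigma$, so $b\in\Sigma$. Thus all $B_n$ lie in the preimage of $\Sigma$. This preimage is Artinian by Lemma \ref{lem:basic}(iii), so the chain terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
Clearly (i) implies (ii). If (ii) holds, then $L$ has a finite chief series, and (iii) follows from Theorem \ref{thm:structure}(c). By Corollary \ref{cor:simple} and Proposition \ref{prop:monolith}(ii), simple Artinian algebras are Noetherian. So (iii) implies (i) by Lemma \ref{lem:basic}(iii). The last assertion was proved in Example \ref{ex:tower}.
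\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
By the proof of Theorem \ref{thm:radical}, $R=K(L)$ is the solvable radical of $\Delta$. The algebra $\bar L=L/R$ is a finite direct sum of simple nondegenerate Artinian algebras, so $\bar L=\bar\Delta\oplus W$, where $W$ is the sum of the infinite dimensional ones. Note that every ideal of finite codimension in $\bar L$ contains $W$.

The ideal $C=C_L(\Delta)$ has finite codimension, so $\bar C=W$. Since $C\cap R$ is central in $C$, the ideal $Q_\infty=[C,C]$ is perfect and maps onto $W$. If $S$ is a Levi subalgebra of $\Delta$, then $Q=S+Q_\infty$ is perfect, $L=Q+R$, and $Q\cap R=Q_\infty\cap R$ is central in $Q$. So $Q$ is a Levi subalgebra of $L$.

Conversely, let $Q$ be any Levi subalgebra of $L$. Then $Q\cap\Delta$ maps onto $\bar\Delta$, so it contains a Levi subalgebra $S$ of $\Delta$. The ideal $Q\cap C$ has finite codimension in $Q$, so it maps onto $W$. Hence $C=(Q\cap C)+(C\cap R)$ and $Q_\infty\subseteq Q$. Thus $Q=S+Q_\infty+(Q\cap R)$. As $Q$ is perfect and $Q\cap R$ is central in $Q$, we get $Q=S+Q_\infty$. By Malcev's theorem, the Levi subalgebras of $\Delta$ are conjugate under the maps $\exp(\ad r)$ with $r\in[\Delta,R]$. These are automorphisms of $L$ fixing $Q_\infty$, so the Levi subalgebras of $L$ are conjugate.

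Finally, let $B$ be an inner ideal of $L$. By Corollary \ref{cor:sum},
\[
\bar B=[\bar B,[\bar B,\bar\Delta]]\oplus[\bar B,[\bar B,W]].
\]
The two summands are the images of $[B,[B,\Delta]]\subseteq B\cap\Delta$ and $[B,[B,Q_\infty]]\subseteq B\cap Q_\infty$. By Proposition \ref{prop:split}, $B\cap\Delta\subseteq(B\cap S)+R$ for some Levi subalgebra $S$ of $\Delta$. Put $Q=S+Q_\infty$. Then $B\cap Q$ maps onto $\bar B$, so $B=(B\cap Q)+(B\cap R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barmin}]
Let $X$ be an inner ideal of $\bar L$. For a Levi subalgebra $S$, let $X_S$ be the preimage of $X$ in $S$ and let $B_S$ be the inner ideal of $L$ generated by $X_S$. Since $X_S+R$ is an inner ideal, $\bar B_S=X$. By Malcev's theorem, the $B_S$ are conjugate under the automorphisms $\exp(\ad r)$ with $r\in[L,R]$, so they all have the same dimension. By Proposition \ref{prop:split}, every inner ideal with image $X$ contains some $B_S$. Therefore the $B_S$ are exactly the bar-minimal inner ideals with image $X$.
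\end{proof}

\end{document}
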